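\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Dipole instability of scalarized charged black holes in the Einstein-Maxwell-Scalar theory with two U(1) fields}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study analytically all linear perturbations of the scalarized black holes in the Einstein-Maxwell-Scalar theory with two U(1) fields. We prove that a black hole whose scalar has $n$ nodes has exactly $n$ growing radial modes, for all charges and couplings. The fundamental ($n=0$) black hole has no growing mode in any multipole when its hair is small. At large coupling $\alpha$, however, it is unstable against nonradial perturbations, from the dipole up to a multipole $l\propto\sqrt\alpha$ whose coefficient we determine. For the charges $P=0.7$, $Q=0.3$ and horizon radius $r_+=1.648$ used by Myung and Zou, the dipole is unstable for every $\alpha\ge130$. In this regime no static spherical black hole can be a stable endpoint of scalarization.
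\end{abstract}

\section{Introduction}

A scalar coupled to the Gauss-Bonnet term \cite{GB} or to the Maxwell invariant \cite{HRSF,AHPR} can destabilize a bald black hole. New branches with scalar hair then appear, labelled by the number $n$ of nodes of the scalar. Myung and Zou \cite{MZ} constructed these branches in an Einstein-Maxwell-Scalar (EMS) theory with two U(1) fields. For one pair of charges they found numerically that the $n=0$ black hole is radially stable and that the $n=1,2$ black holes are not. They concluded that the $n=0$ black hole is the endpoint of the unstable Reissner-Nordstr\"om (RN) black hole.

With one U(1) field, numerical quasinormal spectra support the same picture for nonradial perturbations \cite{MZ2,hot}. Master equations for one field are known \cite{JRR}, as are analytic results on axial stability and on the absence of ghost and gradient instabilities \cite{GR,KT}. These do not decide polar stability at finite $l$. Nonradial instabilities of a fundamental branch have been found in scalar-Gauss-Bonnet theories \cite{KKUB,hier}. In the numerical study \cite{hier} they begin at $l=\infty$ and do not reach the dipole.

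In this work we treat every multipole of the theory of \cite{MZ}, including the metric and both vector perturbations. For charges $P>Q>0$, coupling $\alpha>0$ and horizon radius $r_+$, put
\begin{equation}
\lambda=\ln\frac PQ,\quad v_0=\frac{P^2+Q^2}{r_+^2},\quad v_*=\frac{2PQ}{r_+^2},\quad
\mu_0=\frac{\alpha(P^2-Q^2)}{r_+^2},\quad \ep=\alpha\lambda v_* .
\end{equation}
We prove the following statements for static, spherical, nonextremal black holes whose scalar vanishes at infinity.
\begin{itemize}
\item[(I)] A scalarized black hole with $n$ nodes has exactly $n$ growing radial modes and no growing axial mode. If $v_0<1$, such a black hole exists for every $\alpha$ above the $n$-th bifurcation point.
\item[(II)] An $n=0$ black hole has no growing mode of any kind if $\phi_0=\phi(r_+)$ obeys $\phi_0^2(\alpha^2v_0+\mu_0^2+2\mu_0)\le1$. This holds at the beginning of the branch.
\item[(III)] If $P\le5Q/2$, $v_0\le1/4$ and $\ep\ge17$, every $n=0$ black hole has a growing polar mode with $l=1$.
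\item[(IV)] Fix $P,Q,r_+$ with $v_0<1$, and fix $0<\kappa<1$. For large enough $\alpha$, every $n=0$ black hole has growing modes for all $l$ with $2\le l(l+1)\le2\kappa\ep$. It has none for $l(l+1)\ge2\ep+C$, where $C$ is independent of $\alpha$. The largest growth rate $\Omega_{\max}$ satisfies
\begin{equation}\label{rate}
\liminf_{\alpha\to\infty}\frac{r_+^2\Omega_{\max}^2}{\ep}\ge\frac14\max_{0\le x\le1}x^4(1-x)(1-v_*x).
\end{equation}
\end{itemize}
Statement (I) proves the radial result of \cite{MZ} and extends it to all $n$ and all parameters. Statements (III) and (IV) show that the conclusion about the endpoint fails at large coupling.

\section{Instability of RN black hole}

The theory of \cite{MZ} is
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-2(\partial\phi)^2-e^{-\alpha\phi^2}F^2-e^{\alpha\phi^2}H^2\big],
\end{equation}
where $F$ and $H$ carry electric charges $Q$ and $P$. We use the dual field strengths $F_1=e^{-\alpha\phi^2}{*F}$ and $F_2=e^{\alpha\phi^2}{*H}$. The same field equations then follow from the Lagrangian
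\begin{equation}
R-2(\partial\phi)^2-\sum_{I=1,2}Z_IF_I^2,\qquad Z_1=e^{\alpha\phi^2},\quad Z_2=e^{-\alpha\phi^2},
\end{equation}
with magnetic charges $(q_1,q_2)=(Q,P)$. Spherical solutions depend on the couplings only through
\begin{equation}
V(\phi)=\sum Z_Iq_I^2=2PQ\cosh\vt,\qquad \vt=\lambda-\alpha\phi^2 .
\end{equation}
This function has a local maximum at $\phi=0$ and minima at $\pm\phi_*$, where $\phi_*=\sqrt{\lambda/\alpha}$. We write
\begin{equation}
x=\frac{r_+}r,\quad v=\frac V{r^2},\quad S=\sinh\vt,\quad \mu=\frac\ep\lambda Sx^2,\quad A^2=\alpha^2\phi^2v,
\end{equation}
so that
\begin{equation}\label{Vder}
\frac{V_\phi}{2r^2}=-\mu\phi,\qquad \frac{V_{\phi\phi}}{2r^2}=2A^2-\mu .
\end{equation}

For $v_0<1$ the RN black hole has $\phi=0$ and metric function $N=(1-x)(1-v_0x)$. A spherical scalar perturbation $\psi$ has potential energy
\begin{equation}\label{RN}
\int_{r_+}^\infty\big(r^2N\psi'^2-\mu_0x^2\psi^2\big)dr .
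\end{equation}
The bifurcation points $\alpha_0<\alpha_1<\cdots$ are the couplings at which the corresponding static equation has a regular solution with $n$ nodes that vanishes at infinity. They are computed in \cite{MZ}. The choice $\psi=x$ makes (\ref{RN}) negative when $\mu_0>3/2$. Since $\mu_0=\ep\sinh\lambda/\lambda\ge\ep$, the RN black hole is unstable throughout the range of (III).

\section{Scalarized charged black holes}

We take
\begin{equation}
ds^2=-\sigma^2N\,dt^2+\frac{dr^2}N+r^2d\Omega_2^2,\qquad p\equiv r\phi' .
\end{equation}
The field equations are
\begin{equation}\label{bg}
rN'=1-N-Np^2-v,\qquad r\sigma'=p^2\sigma,\qquad (\sigma rNp)'=\frac{\sigma V_\phi}{2r^2}.
\end{equation}
By a black hole we mean a solution that is smooth for $r\ge r_+$, with $N(r_+)=0<N'(r_+)$ and $N>0$ outside. At infinity it has the usual expansion in $1/r$, with $N,\sigma\to1$ and $\phi\to0$.

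Let $\Gamma=rN'+2Np^2$. Equations (\ref{bg}) give
\begin{equation}\label{ids}
(\sigma rN)'=\sigma(1-v),\qquad (\sigma r\Gamma)'=2\sigma v,\qquad (r^2Np^2-V)'=-rp^2\Gamma .
\end{equation}
We integrate from the horizon and use that $\sigma$ increases. This yields
\begin{equation}\label{basic}
N\le1-x,\quad \Gamma>0,\quad r^2Np^2\le V(\phi)-V(\phi_0),\quad
p=-\frac{\int_{r_+}^r\sigma\mu\phi\,dr}{\int_{r_+}^r\sigma(1-v)\,dr}.
\end{equation}

We first prove existence for $v_0<1$ by shooting. For $0<\phi_0\le\phi_*$, the integral form of (\ref{bg}) has a unique regular solution near the horizon, which depends smoothly on $\phi_0$ and $\alpha$. For $\phi_0=\phi_*$ the scalar is constant. Otherwise the third relation in (\ref{basic}) forces $|\phi|\le\phi_0$, so $Np^2\le v\le v_0x^2$. Then $\sigma rN$ increases and $p$ is bounded, so the solution extends to all $r$. Moreover $r(1-N)$ and $r^2\phi'$ are bounded. The equations for these two quantities, $\phi$ and $\sigma$ are regular in $1/r$ at infinity.

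Define the continuous angle $\Theta$ by
\[
(\phi,-\sigma r^2N\phi')/\phi_0=\varrho\,(\cos\Theta,\sin\Theta),\qquad \varrho>0,\quad \Theta(r_+)=0 .
\]
It crosses the values $\pi/2$ mod $\pi$ only upwards, and $\Theta(\infty)$ is continuous in $(\phi_0,\alpha)$. At $\phi_0=\phi_*$ we have $\Theta(\infty)=0$. As $\phi_0\to0$ it tends to the angle of the linear problem (\ref{RN}), which increases strictly with $\alpha$ and equals $(n+\frac12)\pi$ at $\alpha_n$. Hence for $\alpha>\alpha_n$ some $\phi_0$ gives $\Theta(\infty)=(n+\frac12)\pi$. This is a black hole with $n$ nodes. Varying $\alpha$ instead gives an $n=0$ black hole for each small $\phi_0$, with $\alpha\to\alpha_0$ as $\phi_0\to0$.

For the rest of this section, consider any $n=0$ black hole, with the sign chosen so that $\phi>0$. If $\phi_0\ge\phi_*$, the scalar equation would prevent $\phi$ from decreasing. Thus $0<\phi<\phi_*$ and $p<0$, while $S$ is positive and increases with $r$. Since $\phi$ is a positive solution of $(\sigma r^2N\phi')'=-\sigma\mu\phi$, we have
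\begin{equation}\label{gs}
\int\sigma\big(r^2Nf'^2-\mu f^2\big)dr=\int\sigma r^2N\phi^2\big[(f/\phi)'\big]^2dr\ge0
\end{equation}
for smooth $f=O(1/r)$ with $f'=O(1/r^2)$.

Suppose now that $v_0<1$. The mean of $x^2$ over $[r_+,r]$ equals $r_+/r$, and the increasing weight $\sigma$ can only lower it. So (\ref{basic}) gives
\begin{equation}\label{pb}
|p|\le\frac{\ep\,\phi_*Sx}{\lambda(1-v_0)},\qquad
-\ln\sigma\le\phi_*\sup|p|\le K_0\equiv\frac{\lambda v_*\sinh\lambda}{1-v_0}.
\end{equation}
The constant $K_0$ does not depend on $\alpha$. Insert in (\ref{gs}) a fixed bump function rescaled to the interval $(r,2r)$. On that interval $\mu\ge\mu(r)/4$ and $e^{-K_0}\le\sigma\le1$. It follows that $\mu(r)\le C$, uniformly in $r$ and $\alpha$. Returning to (\ref{ids})--(\ref{pb}), we find as $\alpha\to\infty$
\begin{equation}\label{pin}
\begin{gathered}
\mu=O(1),\qquad p=O(\alpha^{-1/2}),\qquad \sigma=1+O(\alpha^{-1}),\\
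\vt=O(\alpha^{-1}),\qquad N=(1-x)(1-v_*x)+O(\alpha^{-1}).
\end{gathered}
\end{equation}
The first line holds everywhere, and the second on bounded ranges of $r$. At large coupling, therefore, the scalar is pinned at $\phi_*$ over a wide region outside the horizon.

\section{Stability of scalarized charged black holes}

Let $Y$ be a real spherical harmonic with unit mean square, and let $L=l(l+1)$. We denote by $\omega_{AB}$, $\nabla$ and $\star$ the metric, derivative and Hodge dual of the unit sphere. The trace-free part $Y_{AB}$ of $\nabla_A\nabla_BY$ has mean square $L(L-2)/2$. Both background fields are magnetic, so the polar and axial sectors decouple.

\subsection{Polar master equations}

We reduce the quadratic action in the manner of Moncrief \cite{Mon}, using a foliation similar to Bartnik's \cite{Bar}. For $l\ge1$, write the spatial metric as
\begin{equation}
u^2dr^2+r^2\hat\omega_{AB}(d\theta^A+\beta^Adr)(d\theta^B+\beta^Bdr).
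\end{equation}
Two gauge conditions are $\det\hat\omega=\det\omega$ and the vanishing of the angular shift. We parametrize the remaining fields by functions of $(t,r)$:
\begin{equation}
\begin{gathered}
\delta\hat\omega_{AB}=\frac{4\zeta}{Lr}Y_{AB},\qquad \beta=-\frac{2s}{Lr}\nabla Y,\qquad
u=\frac{1-sY}{w},\qquad w^2=N(1-2yY),\\
\text{lapse}=\sigma w(1+\nu Y),\qquad \text{radial shift}=NBY,\\
\delta\phi=\psi Y,\qquad \delta F_I=-\frac1L\,d(g_I\star dY).
\end{gathered}
\end{equation}
The coordinate spheres have mean curvature $2w/r$ and flux densities $q_I+g_IY$.

Let $D=\partial_r-\beta$, let $\hat R$ and $\hat\Delta$ be the scalar curvature and Laplacian of $\hat\omega$, and let $\Xi$ be the trace-free part of $\frac12\mathcal L_D\hat\omega$. The Gauss and Riccati equations of the foliation give the exact formula
\begin{equation}\label{R3}
wur^2\,{}^{(3)}\!R=(1-sY)\hat R-2(rw^2)'+6sYw^2+2r\beta\cdot\nabla w^2-\frac{r^2w^2|\Xi|^2}{1-sY}-2w\hat\Delta u .
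\end{equation}
Here $\hat R$ has mean exactly $2$. To first order, $\delta\hat R=2(L-2)\zeta Y/r$ and $\Xi_{AB}=2(\zeta'-\zeta/r+s)Y_{AB}/(Lr)$. The matter terms subtract from (\ref{R3}) twice the quantity
\begin{equation}\label{mat}
\frac{w^2}{1-sY}\Big[r^2(D\phi)^2+\sum Z_I|i_DF_I|^2\Big]
+(1-sY)\Big[|\nabla\phi|^2+\frac1{r^2}\sum Z_I(q_I+g_IY)^2\Big].
\end{equation}
The potential part of the ADM Lagrangian is $\sigma(1+\nu Y)$ times this difference.

Put $z=y-p\psi$. The first-order part is the constraint imposed by $\nu$:
\begin{equation}\label{con}
\Lambda s=\frac2\sigma(\sigma rNz)'+Ly+\frac{L-2}{r}\zeta-\frac2{r^2}\sum Z_Iq_Ig_I,
\end{equation}
where, by (\ref{basic}),
\begin{equation}\label{Lam}
\Lambda=L+1-3N+Np^2-v=L-2N+\Gamma\ge L-2+2x>0 .
\end{equation}
The rest of the quadratic action is $\frac12\int dt\,dr\,(\mathcal T-\U)$. Averaging the second-order part of (\ref{R3}) and (\ref{mat}) over the sphere gives
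\begin{align}
\frac\U\sigma={}&\frac{N(L-2)}L\Big(\zeta'-\frac\zeta r+s\Big)^2+\frac{L-2}r s\zeta+(2N-L)sy+Ly^2\nonumber\\
&+N\big[r^2\psi'^2+4ps\psi+2rp(s-2y)\psi'+p^2(s^2-2sy)\big]+\Big(L+\frac{V_{\phi\phi}}{2r^2}\Big)\psi^2-\frac{V_\phi}{r^2}s\psi\nonumber\\
&+\sum\Big[\frac{NZ_I}L\Big(g_I'-\frac{2q_Is}r\Big)^2+\frac{Z_Ig_I^2+2Z_{I,\phi}q_I\psi g_I-2Z_Iq_Isg_I}{r^2}\Big].\label{U}
\end{align}

For $\mathcal T$ we need the extrinsic curvature. Multiplied by $\sigma\sqrt N$, its radial, mixed and angular components in an orthonormal frame are
\[
\big[\partial_t(y-s)-\sqrt N(\sqrt NB)'\big]Y,\quad
-\frac{\sqrt N}{2r}\Big(B+\frac{2r}L\partial_ts\Big)\nabla_AY,\quad
-\frac{NB}rY\omega_{AB}+\frac{2\partial_t\zeta}{Lr}Y_{AB}.
\]
The corresponding normal derivative of the scalar is $(\partial_t\psi-NB\phi')Y$. After one integration by parts, the $L$-independent terms quadratic in $B$ cancel because $r\sigma'=p^2\sigma$. What remains is
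\begin{equation}\label{T}
\sigma\mathcal T=\frac L4\Big(B-\frac{2r}L\partial_ts\Big)^2+2rB\,\partial_tz+\frac{|\partial_t\Psi|^2}N,\qquad
\Psi=\Big(\sqrt{\tfrac{L-2}L}\,\zeta,\ r\psi,\ \sqrt{\tfrac{Z_I}L}\,g_I\Big).
\end{equation}
For $l=1$ the field $\zeta$ drops out of every formula.

One gauge freedom is left. It is generated by $\xi Y\partial_r+(2\xi/Lr)\nabla Y$, together with the change of time that keeps the angular shift zero. It acts as
\begin{equation}\label{gauge}
\delta z=-\frac{\Lambda\xi}{2rN},\quad \delta s=-\xi'+\frac\xi r-\frac{L\xi}{2rN},\quad
\delta\zeta=\xi,\quad\delta\psi=\phi'\xi,\quad\delta g_I=-\frac{2q_I\xi}r .
\end{equation}
Since $\Lambda>0$, we may set $z=0$. The three gauge conditions fix the gauge parameters algebraically, so imposing them in the action loses no equation \cite{MST}. Now $B=2r\partial_ts/L$, and (\ref{con}) gives $s$ algebraically in terms of $\Psi$.

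By (\ref{con}), the terms of $\U$ in which $s$ multiplies $\zeta'-\zeta/r$, $\psi'$ or $g_I'$ add up to
\[
\frac{2\sigma rN}Ls\Big[(\Lambda s)'-Lp'\psi+\frac2{r^3}\sum(pZ_{I,\phi}-2Z_I)q_Ig_I\Big].
\]
We integrate the $s(\Lambda s)'$ and $\psi\psi'$ terms by parts, using the background identities
\[
rNp'=\frac{V_\phi}{2r^2}-p(1-v),\qquad r\Lambda'+(1+p^2)\Lambda=L-2+Lp^2+4v .
\]
The potential energy $\E_l=\int\U\,dr$ becomes
\begin{align}
\E_l=\int\sigma\,dr\Big\{&\frac{N(L-2)}L\Big(\zeta'-\frac\zeta r\Big)^2+r^2N\psi'^2+(L+Lp^2+\M)\psi^2+c_1s^2+c_2s\psi\nonumber\\
&+\sum\Big[\frac{NZ_I}Lg_I'^2+\frac{Z_Ig_I^2+2Z_{I,\phi}q_I\psi g_I}{r^2}+\frac{4N}{Lr^2}(pZ_{I,\phi}-2Z_I)q_Isg_I\Big]\Big\},\label{E}
\end{align}
with
\begin{equation}
\begin{gathered}
\M=\frac{V_{\phi\phi}}{2r^2}+\frac{2pV_\phi}{r^2}-2p^2(1-v),\qquad
c_2=p(8N-2L+2rN')-\frac{2V_\phi}{r^2},\\
Lc_1=\Lambda(2L-\Lambda-4N)+2N(L-2+Lp^2+4v).
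\end{gathered}
\end{equation}
For $l=0$ the fields $s,\zeta,g_I$ are absent, and $z$ describes only a static change of mass. Setting $z=0$ gives
\begin{equation}\label{E0}
\E_0=\int\sigma\big(r^2N\psi'^2+\M\psi^2\big)dr .
\end{equation}

In all cases, with $dr_*=dr/(\sigma N)$, the equations of motion take the form
\begin{equation}\label{master}
\partial_t^2\Psi=\partial_{r_*}^2\Psi-W\Psi,\qquad \E_l=\int\big(|\partial_{r_*}\Psi|^2+\Psi^TW\Psi\big)dr_* .
\end{equation}
The matrix $W$ is symmetric, $W/N$ is smooth at the horizon, and $W=O(r^{-2})$ at infinity. As checks, (\ref{E0}) reproduces the radial potential of \cite{MZ}, and (\ref{E}) gives the Zerilli potential on Schwarzschild. For one U(1) field, the scalar-vector and scalar-tensor entries of $W$ agree with \cite{JRR}.

The operator $-\partial_{r_*}^2+W$ is self-adjoint with essential spectrum $[0,\infty)$. Growing modes $e^{\Omega t}$ are its bound states, with eigenvalue $-\Omega^2$. By the min-max principle, their number is the largest dimension of a space of data on which $\E_l$ is negative definite. It is enough to test data of compact support. Data that are smooth in $r$ at the horizon, with $\Psi=O(1/r)$ at infinity, may also be used, because a slow cutoff in $r_*$ changes (\ref{E}) and (\ref{E0}) arbitrarily little.

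These modes are regular on the future horizon, where $\Psi\propto e^{\Omega(t+r_*)}$. The only metric component that could diverge in ingoing coordinates is $\delta g_{rr}=2(2y-s-B/\sigma-\nu)Y/N$. The equation for $s$ is $\sigma\Lambda\nu=-\partial\U/\partial s$. At the horizon, where $V_\phi=2r^2p(1-v)$, it reduces to $\nu=2y-s-B/\sigma$. So this component is finite too.

\subsection{Axial perturbations}

The argument here extends the known single-field result \cite{GR}. In the Regge-Wheeler gauge, take $\delta(ds^2)=2r^2(e_tdt+e_rdr)\star dY$ and $\delta F_I=d[Y(a_{It}dt+a_{Ir}dr)]$. Set $X=(e,a_1,a_2)$ and $f=\partial_tX_r-X_t'$. The same decomposition gives the Lagrangian
\begin{equation}
\sigma^{-1}f^T\mathsf Kf+(\sigma N)^{-1}X_t^T\mathsf MX_t-\sigma NX_r^T\mathsf MX_r .
\end{equation}
Here $\mathsf K={\rm diag}(Lr^4/4,\,r^2Z_1,\,r^2Z_2)$ and, for a suitable sign convention for $e$,
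\[
X^T\mathsf MX=\tfrac14L(L-2)r^2e^2+L\sum Z_I(a_I-q_Ie)^2 .
\]
With $\Pi=\mathsf Kf/\sigma$, the field equations are $\sigma N\mathsf MX_r=-\partial_t\Pi$ and $\mathsf MX_t=-\partial_{r_*}\Pi$. Hence
\begin{equation}
\mathsf M^{-1}\partial_t^2\Pi=\partial_{r_*}(\mathsf M^{-1}\partial_{r_*}\Pi)-\sigma^2N\mathsf K^{-1}\Pi .
\end{equation}
For $l\ge2$ both matrices are positive. Multiplying by $\Pi^\dagger$ and integrating excludes growing modes. For $l=1$, $\mathsf M$ has the constant null vector $(1,Q,P)$. The component of $\Pi$ along it is a constant, the angular momentum, and vanishes for a growing mode. The same argument then applies on the orthogonal complement.

\subsection{Radial perturbations}

We use the coordinate $\tau=\int_r^\infty dr/(\sigma r^2N)$ of \cite{FGK}, which runs from $0$ at infinity to $\infty$ at the horizon. A dot denotes $d/d\tau$. Define
\[
e^{2U}=\sigma^2N,\quad E=e^{2U}V,\quad \rho=re^U,\quad h=\sigma rN,\quad k=-\dot\rho/\rho=h-\dot U .
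\]
Equations (\ref{bg}) and (\ref{ids}) become
\begin{equation}\label{fgk}
\ddot U=E,\quad \ddot\phi=\tfrac12E_\phi,\quad \dot\phi=-hp,\quad \dot k=-\rho^2,\quad \dot h=E-\rho^2=h^2+\dot\phi^2-2hk .
\end{equation}
So $k^2-\rho^2=c^2$ is constant, where $c=(\sigma r\Gamma/2)|_{r_+}>0$, and $\rho$ decays as $e^{-c\tau}$. In these variables
\begin{equation}
\E_0=\int_0^\infty(\dot\psi^2+\rho^2\M\psi^2)\,d\tau,\qquad \rho^2\M=\tfrac12E_{\phi\phi}+2pE_\phi+2p^2\dot h .
\end{equation}

We first show that there are at least $n$ growing modes. Differentiating $h\dot p+\dot hp=-E_\phi/2$ and using (\ref{fgk}) gives $\ddot p=2k\dot p-2\rho^2p+\rho^2\M p$. Therefore $\chi=\rho p$ satisfies
\begin{equation}\label{chi}
-\ddot\chi+\rho^2\M\chi=-c^2\chi .
\end{equation}
The scalar vanishes at $\tau=0$ and at its $n$ nodes. By Rolle's theorem, $\chi$ has zeros $0<\tau_1<\dots<\tau_n$, and it also decays at $\tau_{n+1}=\infty$. Restricting $\chi$ to the intervals $(\tau_j,\tau_{j+1})$ gives $n$ functions with disjoint supports. Each has $\E_0=-c^2\int\chi^2d\tau<0$.

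For the opposite inequality, introduce
\begin{equation}
\mathcal F[J]=\int_0^\infty\big(|\dot J|^2+J^T\mathsf HJ\big)d\tau,\qquad
\mathsf H=\begin{pmatrix}2E&E_\phi\\E_\phi&\frac12E_{\phi\phi}\end{pmatrix}.
\end{equation}
The operator $-\partial_\tau^2+\mathsf H$ annihilates $(\dot U,\dot\phi)$. Using also $(1/\rho)\dot{}=k/\rho$ and $(k/\rho)\dot{}=c^2/\rho$, we find that $J_0=(h,\dot\phi)/\rho$ obeys
\begin{equation}
(-\partial_\tau^2+\mathsf H)J_0=-c^2J_0,\qquad |J_0|^2=(h/\rho^2)\dot{}\,.
\end{equation}
Given $\psi$ of compact support, set $\eta=-\int_0^\tau\chi\psi\,d\tau$ and $J=\eta J_0+(0,\psi)$. This vector vanishes near $\tau=0$ and decays exponentially. With $b_0=\dot\phi/\rho$, integration by parts gives
\[
\mathcal F[J]=\int\Big[\dot\psi^2+\tfrac12E_{\phi\phi}\psi^2+(\dot\eta^2-c^2\eta^2)|J_0|^2-2\psi(c^2\eta b_0+\ddot\eta b_0+2\dot\eta\dot b_0)\Big]d\tau .
\]
Since $\psi b_0=h\dot\eta/\rho^2$, the terms with $c^2$ sum to $-c^2(\eta^2h/\rho^2)\dot{}\,$. After another integration by parts, the other terms containing $\eta$ equal $\psi^2$ times
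\[
\chi^2|J_0|^2+(b_0\chi)\dot{}+2\chi\dot b_0=p^2(\dot h+2kh)+(pE_\phi+p^2\dot h)+(pE_\phi-2khp^2).
\]
This is $\rho^2\M-\frac12E_{\phi\phi}$. As $h/\rho^2=1/(\sigma r)$, we obtain
\begin{equation}\label{EF}
\E_0[\psi]=\mathcal F[J]+\frac{c^2\eta(\infty)^2}{r_+\sigma(r_+)}\ge\mathcal F[J].
\end{equation}

Now $\ln V$ is convex as a function of $\phi^2$, which implies $(\ln V)_{\phi\phi}\ge V_\phi/(\phi V)$. (Convexity in the square of the field is a familiar tool for semilinear equations \cite{BBL}.) For $J=(a,b)$ we get
\[
J^T\mathsf HJ=2E\Big(a+\frac{V_\phi}{2V}b\Big)^2+\frac E2(\ln V)_{\phi\phi}b^2\ge\frac{E_\phi}{2\phi}b^2 .
\]
By uniqueness for (\ref{bg}), the nodes of $\phi$ are simple and $\phi_0\neq0$. If $b$ vanishes at the nodes, then $\ddot\phi=E_\phi/2$ gives
\[
\E_0[\psi]\ge\int\Big(\dot b^2+\frac{E_\phi}{2\phi}b^2\Big)d\tau=\int\phi^2\big[(b/\phi)\dot{}\,\big]^2d\tau\ge0 .
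\]
The vanishing of $b$ at the nodes amounts to $n$ linear conditions on $\psi$. So there are at most $n$ growing modes, which completes the proof of (I).

\subsection{Stable multipoles of the $n=0$ black hole}

To bound $\E_l$ from below for $l\ge1$, we pass to the gauge $s=0$. The spheres then move by inverse mean curvature, as in Geroch's argument for positive energy \cite{Ger}. On data satisfying (\ref{con}), the integral of (\ref{U}) is invariant under compactly supported transformations (\ref{gauge}).

Given data of compact support, solve $\delta s=-s$ for $\xi$, starting from $\xi=0$ near the horizon. Beyond the support, $r\xi'=(1-L/2N)\xi$, so $\xi$ is bounded and $\xi'=O(1/r)$. Cut $\xi$ off in $R<r<2R$. That region contributes $O(1/R)$ to the integral, and we let $R\to\infty$. Thus $\E_l$ equals the integral of (\ref{U}) with $s=0$, evaluated on fields with $\psi=O(r^{-2})$.

We drop the nonnegative terms containing $\zeta$ and $g_I'$, and complete the squares in $y$ and $g_I$. With (\ref{Vder}) and $\sum Z_{I,\phi}^2q_I^2/Z_I=4r^2A^2$, this gives
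\[
\frac\U\sigma\ge\Big(1-\frac{4Np^2}L\Big)r^2N\psi'^2+(L-2A^2-\mu)\psi^2 .
\]
Let $d=4\sup(Np^2)/L$. If $d\le1$, then (\ref{gs}) yields
\begin{equation}\label{low}
\E_l\ge\int\sigma\,(L-2A^2-d\mu)\,\psi^2dr .
\end{equation}

We have $\mu\le\mu_0$ and $A^2\le\alpha^2\phi_0^2v_0$. Equation (\ref{basic}) and the convexity of $V$ in $\phi^2$ give $Np^2\le\mu_0\phi_0^2$. Under the condition in (II), therefore, $d\le1$ and $2A^2+d\mu\le2$ for every $l\ge1$. Together with (I), this proves (II).

At large $\alpha$ we have $A^2\le\ep x^2(1+S)\le\ep+\lambda\mu$ and $d\le4v_0/L$, while $\mu=O(1)$ by (\ref{pin}). So (\ref{low}) excludes growing modes for $L\ge2\ep+C$, as stated in (IV).

\subsection{Unstable multipoles of the $n=0$ black hole}

To find negative energy, we move the two fluxes in opposite directions on the sphere:
\begin{equation}\label{trial}
z=\zeta=0,\qquad g_1=Q\gamma(r),\qquad g_2=-P\gamma(r).
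\end{equation}
The constraint (\ref{con}) then reads
\begin{equation}\label{strial}
\Lambda s=Lp\psi+2v_*Sx^2\gamma .
\end{equation}

We begin with (IV). Let $\gamma$ be fixed with compact support in $(r_+,\infty)$, let $\psi,\psi'=O(\alpha^{-1/2})$ have the same support, and let $2\le L\le2\ep$. By (\ref{pin}) and (\ref{Lam}), $s$ and $y$ are $O(1/\alpha)$. Hence (\ref{U}) gives, uniformly in $L$,
\begin{equation}\label{asy}
\E_l=\int\Big[\frac{2PQN}L\gamma'^2+v_*x^2\gamma^2+4\sqrt{\ep v_*}\,x^2\gamma\psi+(L+2\ep x^2)\psi^2\Big]dr+O(\alpha^{-1}).
\end{equation}
The choice $\psi=-2\sqrt{\ep v_*}\,x^2\gamma/(L+2\ep x^2)$ has the required size, and it yields
\begin{equation}\label{asy2}
\frac{\E_l}{2PQ}=\int\Big[\frac NL\gamma'^2+\frac{L-2\ep x^2}{L+2\ep x^2}\,\frac{\gamma^2}{r^2}\Big]dr+O(\alpha^{-1}).
\end{equation}

Take $\gamma$ supported where $x^2>(1+\kappa)/2$. For $L\le2\kappa\ep$, the coefficient of $\gamma^2/r^2$ is at most $-(1-\kappa)/(1+3\kappa)$. Thus $\E_l<0$ for $L_0\le L\le2\kappa\ep$ and large $\alpha$, with $L_0$ independent of $\alpha$.

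For the finitely many $L<L_0$, that coefficient tends to $-1$ on any compact set, while $N/L\le1/2$. One arch of $\gamma=\sqrt r\,\sin(\ln r)$ outside the horizon has $\int\gamma'^2dr=\frac54\int\gamma^2dr/r^2$. After a slight smoothing it makes (\ref{asy2}) negative for these $L$ too.

For the growth rate, concentrate $\gamma$ near a point $x=x_1$, choose $l$ so that $L/\ep\to3x_1^2/4$, and put $\psi=-\frac23\sqrt{v_*/\ep}\,\gamma$. To leading order at $x_1$, the integrand of (\ref{asy}) is $-\frac49v_*x^2\gamma^2$, and $|\Psi|^2dr_*/dr$ is $\frac{16}9v_*r^2\gamma^2/(\ep N)$. Their ratio is $-\ep x^4N/(4r_+^2)$. We apply the Rayleigh principle, let $\alpha\to\infty$, and then shrink the support. This gives (\ref{rate}) and completes the proof of (IV).

We turn to (III), which needs explicit estimates. Set $r_+=1$ and $L=2$. The hypotheses give $\lambda<0.917$, $\cosh\lambda\le1.45$ and $v_*\sinh\lambda=v_0\tanh\lambda\le21/116$. With (\ref{pb}), it follows that
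\begin{equation}\label{num}
v\le\frac{x^2}4,\qquad \lambda v_*S\le\frac16,\qquad \sigma\ge e^{-2/9}>\frac45,\qquad |p|\phi_*\le\frac43\lambda v_*Sx\le\frac29 .
\end{equation}
In (\ref{trial}) choose
\begin{equation}\label{dip}
\gamma=x,\qquad \psi=-\phi_*x^2/\lambda .
\end{equation}
Write $\hat\phi=\phi/\phi_*$ and $\Upsilon(\hat\phi)=\frac12(3-x)-4\hat\phi x+2\hat\phi^2x^2$. Since $N\le1-x$, formula (\ref{E}) gives
\begin{equation}\label{E1}
\frac{\E_1}{v_*}\le\int_0^1\sigma x^2\Big[\Upsilon(\hat\phi)\cosh\vt+\frac{6-4x}\ep+\frac G{v_*x^4}\Big]dx,
\end{equation}
where, after using (\ref{strial}),
\begin{align}
G={}&\big(2\Lambda-\tfrac12\Lambda^2+2Np^2+4Nv\big)s^2+2vp^2\psi^2\nonumber\\
&-(1-4|p|\phi)\mu\psi^2+\Big[p(4N-4+2rN')-\frac{2V_\phi}{r^2}\Big]s\psi+4\alpha Nv\phi p\,s\gamma .\label{G}
\end{align}

The three terms in the second line of (\ref{G}) are nonpositive. Indeed $4|p|\phi\le8/9$, $rN'\le1-N$, the quantities $p,\psi,V_\phi$ are negative, and $s>0$. For the first line, (\ref{basic}), (\ref{Lam}), (\ref{strial}) and (\ref{num}) give
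\[
|p\psi|\le\tfrac43v_*Sx^3,\quad \Lambda s\le\tfrac{14}3v_*Sx^3,\quad \Lambda\ge\tfrac{11}4x,\quad
2Np^2+4Nv\le\tfrac16x^2+x^2(1-x)\le\tfrac15\Lambda .
\]
In the last bound we used $Np^2\le v(1-1/\cosh\lambda)$. Consequently
\begin{equation}\label{Gb}
\frac G{v_*x^4}\le v_*S^2\Big[\frac{196}9\Big(\frac45x-\frac12x^2\Big)+\frac89x^4\Big]\le8v_*S^2\le\frac43\,\frac S\lambda .
\end{equation}
Next, $\Upsilon\le3/2$, $\cosh\vt-1\le\lambda S/2$, and $1-\hat\phi\le1-\hat\phi^2=\vt/\lambda\le S/\lambda$. Therefore
\begin{equation}\label{Yb}
\Upsilon(\hat\phi)\cosh\vt-\Upsilon(1)\le\frac34\lambda S+(4x-2x^2)\frac S\lambda\le\frac83\,\frac S\lambda .
\end{equation}
The errors (\ref{Gb}) and (\ref{Yb}) total $4S/\lambda$. They are controlled by (\ref{gs}) with $f=x$, which states that
\[
\frac\ep\lambda\int_0^1\sigma Sx^2dx\le\int_0^1\sigma N\,dx\le\frac12 .
\]
Finally, $\int_0^1x^2(6-4x)dx=1$ and $\int_0^1x^2\Upsilon(1)dx=-9/40$. The positive part of $x^2\Upsilon(1)$ has integral at most $\int_0^{3/7}x^2(\frac32-\frac72x)dx<1/100$. Using $4/5\le\sigma\le1$, we arrive at
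\begin{equation}
\frac{\E_1}{v_*}\le-\frac45\cdot\frac9{40}+\frac15\cdot\frac1{100}+\frac3\ep=-0.178+\frac3\ep .
\end{equation}
This is negative for $\ep\ge17$, which proves (III).

\section{Discussions}

The instability relies on the second U(1) field. Because the two couplings are opposite, $V$ has a minimum, and at large $\alpha$ the scalar sits there. Under radial perturbations the fluxes are fixed by Gauss's law, and the scalar has the positive mass term $2A^2$. Under nonradial perturbations the two fluxes can gather on different parts of the sphere. This lowers the mass term by as much as $4A^2$ and reverses its sign. A related instability from scalar-photon mixing is known for axionic couplings \cite{axion}. For the exponential coupling with one electric charge, $V$ has no minimum, so there is no conflict with \cite{MZ2}. In contrast to \cite{hier}, the unstable band here contains the dipole and ends at finite $l$.

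The radial result holds more widely, because the $l=0$ sector depends only on $V$. Equation (\ref{chi}) shows that nonmonotonic hair is radially unstable for any positive coupling functions. The exact count $n$ holds whenever $\ln V$ is a smooth convex function of $\phi^2$. This includes the electric and dyonic models with exponential coupling \cite{HRSF,AHPR}.

For $P=0.7$, $Q=0.3$ and $r_+=1.648$ we have $\ep>0.131\alpha$, so (III) applies for all $\alpha\ge130$. Consider now the RN black hole of \cite{MZ}, which has these parameters and mass $M=1$. If it settles to a static spherical black hole, the area theorem and the bound $r_+\le2M$ place the final radius between $1.648$ and $2$. For $\alpha\ge192$ the hypotheses of (III) hold on this whole interval. Every such candidate is then unstable: the RN and excited black holes in the $l=0$ sector, and the fundamental one in the $l=1$ sector.

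Our results concern linear modes, and the number $17$ is sufficient but not optimal. On the exact solution $\phi\equiv\phi_*$, the data (\ref{dip}) with a rescaled $\psi$ have negative energy already for $\ep>15/4$. This suggests that the fundamental branch becomes unstable well below $\alpha=130$, but we have not located the threshold. It remains to determine whether a branch of nonspherical black holes bifurcates there and provides the true endpoint.

\end{document}
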